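\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bE}{\mathbf E}
\newcommand{\bR}{\mathbf R}
\newcommand{\bW}{\mathbf W}
\newcommand{\bL}{\mathbf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
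\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\hl}{hl}
\DeclareMathOperator{\ud}{ud}

\title{Multiple conjugacy problem in graphs of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ split as a finite graph of finitely generated linear groups, with finitely generated edge groups of finite Pr\"ufer rank. We show that conjugacy of two tuples of elements of $G$ is decidable as soon as one of them generates a non-elliptic subgroup. The rank condition is optimal among conditions on edge groups that pass to finitely generated subgroups. For graphs of free abelian groups, where decidability is a theorem of Beeker, we give an algorithm running in polynomial time, with the graph of groups as part of the input.
\end{abstract}

\section{Introduction}

Consider a finite graph of groups $\Gamma$, with fundamental group $G$ and Bass--Serre tree $\cT$. An element or a subgroup of $G$ is \emph{elliptic} if it fixes a vertex of $\cT$. The other elements are \emph{hyperbolic}. We call $\Gamma$ a \emph{graph of linear groups} if its vertex and edge groups are finitely generated and each vertex group is linear over some field. The field, and even its characteristic, may depend on the vertex. A group has \emph{finite rank} if, for some $d$, each of its finitely generated subgroups is generated by $d$ elements.

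We are interested in the following question.

\begin{problem}[Multiple conjugacy problem]\label{pb:main}
Given tuples $A=(a_1,\dots,a_n)$ and $B=(b_1,\dots,b_n)$ in $G$, decide whether some $g\in G$ satisfies $ga_ig^{-1}=b_i$ for all $i$.
\end{problem}

Some restriction on the tuples is needed: Bogopolski, Martino and Ventura \cite{BMV} constructed groups $\Z^4\rtimes F_k$ in which conjugacy of elliptic elements is undecidable. Beeker \cite{Beeker} solved Problem~\ref{pb:main} when $\langle A\rangle$ is not elliptic and all vertex and edge groups are free abelian of finite rank. Such a group $G$ is called a $vGBS$ group. Our main result removes commutativity from this theorem.

\begin{theorem}\label{th:main}
There is an algorithm with the following property. Its input is a graph of linear groups $\Gamma$ whose edge groups have finite rank, and two $n$-tuples $A$, $B$ in $G=\pi_1(\Gamma)$ such that $\langle A\rangle$ is not elliptic. It decides whether $A$ and $B$ are conjugate in $G$, and finds a conjugator if they are.
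\end{theorem}

The theorem applies to all finite graphs of virtually polycyclic groups, since these groups are linear \cite{Segal}. It applies to arbitrary finitely generated linear vertex groups when the edge groups are virtually polycyclic. If the vertex groups are linear over number fields, it allows all finitely generated virtually solvable edge groups, as these have finite rank (see \cite{DFO}). No acylindricity is assumed, and the conjugacy problem need not be solvable in the vertex groups.

Finite rank is the exact limit.

\begin{theorem}\label{th:sharp}
Let $E$ be a finitely generated linear group of infinite rank. There is an HNN extension of a finitely generated linear group, with edge group isomorphic to a finitely generated subgroup of $E$, in which conjugacy of hyperbolic elements is undecidable.
\end{theorem}

Let $\mathcal E$ be a class of finitely generated linear groups closed under isomorphism and under taking finitely generated subgroups. By the two theorems, the non-elliptic multiple conjugacy problem is solvable in every graph of linear groups with edge groups in $\mathcal E$ \emph{if and only if} every group of $\mathcal E$ has finite rank.

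Here is an outline of the proof of Theorem~\ref{th:main}. If we prescribe the image of one edge of $\cT$ under the conjugator, the problem becomes a system of double coset equations in the vertex groups. This reduction is classical. Pr\'eaux \cite{Preaux} uses it for $3$-manifold groups, and Martino \cite{Martino} gives an abstract version for edge groups that are virtually $\Z^2$. In our setting the solution sets are cosets of subgroups that need not be finitely generated. We show in Section~\ref{s:rank} how to compute with them. Earlier results of this kind are Kopytov's solution of the membership problem in solvable matrix groups over number fields \cite{Kopytov}, and the orbit algorithms for arithmetic groups \cite{GS} and for polycyclic groups of integer matrices \cite{EO}. Specialization to number fields is used for groups of finite rank in \cite{DFO}.

Next we compare characteristic spaces in $\cT$, following the strategy of \cite{Beeker}. This leaves finitely many possible images for the edge, unless the conjugator can slide far along the axis of a hyperbolic element $h$. Beeker studies elements fixing long segments of the axis by means of a linear map, the \emph{modulus} of $h$. In Section~\ref{s:modulus} we construct a non-commutative modulus, using the idea of Mostow's algebraic hull \cite{Mostow70}. With it we determine the amount of sliding, without having to decide whether a given element fixes the whole axis.

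This algorithm uses unbounded searches, and we claim no complexity bound for it. For $vGBS$ groups we obtain the following.

\begin{theorem}\label{th:poly}
Let $\Gamma$ be a finite graph of free abelian groups of finite rank, and let $A$, $B$ be $n$-tuples in $\pi_1(\Gamma)$. Suppose that $\langle A\rangle$ is not elliptic, or that the underlying graph has first Betti number at most one. Then one can decide whether $A$ and $B$ are conjugate, and find a conjugator, in time polynomial in the total size of $\Gamma$, $A$ and $B$.
\end{theorem}

The encoding is specified in Section~\ref{s:vgbs}. Polynomial algorithms were known for single elements of $\Z^d\rtimes\Z$ \cite{CK}, and for single hyperbolic elements of an amalgam or HNN extension of free abelian groups \cite{DMW}. For graphs of infinite cyclic groups, Wei{\ss} \cite{Weiss} proved that the conjugacy problem of each fixed group is in logarithmic space, while the uniform problem, elliptic elements included, is EXPSPACE-complete.

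\section{Preliminaries}\label{s:prelim}

\subsection{Conventions}

\paragraph{Path words.}
We refer to \cite{Serre} for Bass--Serre theory. An oriented edge $e$ of $\Gamma$ has an opposite $\bar e$, a group $G_e=G_{\bar e}$, and an embedding $\alpha_e$ of $G_e$ in the group of its initial vertex. The path group is generated by the vertex groups and the edges, with the relations $\bar e=e^{-1}$ and $\alpha_e(x)\,e=e\,\alpha_{\bar e}(x)$. A \emph{path word} is a word $g_0e_1g_1\cdots e_rg_r$, where $e_1,\dots,e_r$ is an edge path and the $g_i$ lie in the groups of its successive vertices. It is \emph{reduced} if it has no subword $e\,\alpha_{\bar e}(x)\,\bar e$. The elements of $G$ are represented by the closed path words at a base vertex $v_0$. We use the normal form theorem in the following form (see \cite[I.5]{Serre} or \cite[Section 2]{Weiss}).

\begin{lemma}\label{l:normal}
Two reduced path words $g_0e_1\cdots e_rg_r$ and $g'_0e'_1\cdots e'_sg'_s$ with the same endpoints represent the same element if and only if their edge paths agree and there are $y_i\in G_{e_i}$, $1\le i\le r$, such that
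\begin{equation}\label{eq:normal}
\alpha_{\bar e_i}(y_i)\,g_i\,\alpha_{e_{i+1}}(y_{i+1})^{-1}=g'_i\qquad(0\le i\le r),
\end{equation}
where the factors involving $y_0$ and $y_{r+1}$ are omitted.
\end{lemma}

\paragraph{The tree.}
A vertex of $\cT$ is a coset $wG_v$, where $w$ is a path word from $v_0$ to $v$. We put $o=G_{v_0}$. An oriented edge $\eps$ of $\cT$ is given by such a word $w$ and an edge $e$ starting at $v$. It joins $w G_v$ to the coset of $we$, and its stabilizer $G_\eps=w\alpha_e(G_e)w^{-1}$ is identified with $G_e$.

Let $l(g)$ be the translation length of $g$. The \emph{characteristic space} $\cA_g$ is the subtree on which $d(x,gx)=l(g)$. It is the fixed tree of $g$ if $g$ is elliptic. Otherwise it is the axis of $g$, which we orient in the direction of translation. One has
\[l(g)=\max\bigl(0,\ d(o,g^2o)-d(o,go)\bigr),\]
and the vertex of $\cA_g$ nearest to $o$ lies on $[o,go]$, at distance $(d(o,go)-l(g))/2$ from $o$. Geodesics are read off from reduced words. Hence, once we can reduce words, we can compute $l(g)$, test whether a vertex lies in $\cA_g$, and list any finite part of an axis. Finally, $\langle a_1,\dots,a_n\rangle$ is elliptic if and only if all the $a_i$ and $a_ia_j$ are elliptic \cite[I.6.5]{Serre}.

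\paragraph{The input.}
In Theorem~\ref{th:main}, each vertex group is given by finitely many matrices over a finitely generated field. The field is given as a finite extension of a field of rational functions over the prime field. Each edge group is given by the images of a finite generating set in the two adjacent vertex groups. The algorithm is not asked to check that its input satisfies the hypotheses.

\subsection{Algorithmic generalities}

A finitely generated linear group without non-abelian free subgroups is virtually solvable \cite{Tits}. This applies to those of finite rank. A virtually solvable linear group has a subgroup of finite index which is triangularizable over the algebraic closure, by the Lie--Kolchin theorem. For a finitely generated group we can find one: enumerate the normal subgroups of finite index of the free group on the generators, together with bases over finite extensions of the field. This also gives finitely many cosets covering the group.

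Bold letters denote complex linear algebraic groups defined over $\Q$, given by equations. Our reference is \cite{Borel}. We use two algorithmic results.

\begin{itemize}
\item[(A1)] The first-order theory of the field $\CC$ is decidable and has effective quantifier elimination. The first-order theory of the valued field $\Q_p$ is decidable, uniformly in $p$ \cite{AK}.
\item[(A2)] One can compute the Zariski closure of a finitely generated subgroup of $\GL_N(\Q)$. One can compute the lattice of multiplicative relations among finitely many non-zero elements of a finitely generated field. See \cite[Section 3]{DJK}; the second statement also follows from Noskov's lemma on units of finitely generated rings (see \cite{BCR}).
\end{itemize}

By (A2) we can find all integer solutions $(n_i)$ of a finite system of equations $\prod_i\lambda_i^{n_i}=\lambda$ in such a field. The same holds for an equation $\prod_i M_i^{n_i}=M$ between commuting matrices of $\GL_N(\Q)$: diagonalize their semisimple parts simultaneously, and take the logarithms of their unipotent parts.

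We also use the following facts about a unipotent group $\bU$. Here $\Af$ is the ring of finite adeles of $\Q$, and $\hl$ is the Hirsch length, or torsion-free rank.

\begin{itemize}
\item[(U1)] The exponential map of $\bU$ is an isomorphism of varieties over $\Q$. So $\bU$ is connected, and $\bU(\Q)$ is Zariski dense in $\bU$ and dense in $\bU(\Af)$.
\item[(U2)] If $U\le\bU(\Q)$ is Zariski dense, then each element of $\bU(\Q)$ has a positive power in $U$, and $\hl(U)=\dim\bU$ (Mal'cev; see \cite[Chapter 6]{Segal}).
\item[(U3)] A principal homogeneous space under $\bU$ defined over $\Q$ has a rational point \cite[III.2.1]{SerreGal}.
\end{itemize}

\section{Algorithmic properties of linear groups of finite rank}\label{s:rank}

An \emph{algebraic coset} is a subvariety of $\GL_N(\CC)$, defined over $\Q$, which is empty or is a left coset of an algebraic subgroup. That subgroup is then defined over $\Q$ too.

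Let $P$ be a finitely generated virtually solvable group. A subset of $P$ is \emph{algebraic} if it equals $\sigma^{-1}(X)$ for a homomorphism $\sigma:P\to\GL_N(\Q)$ and an algebraic coset $X$. It is \emph{tame} if it is the projection of an algebraic subset of $P\times P'$, where $P'$ is another finitely generated virtually solvable group. To \emph{compute} such a set is to give these data, homomorphisms being given on generators. By taking direct sums of representations, we see that both classes of sets are effectively closed under finite intersections. They are also closed under preimages by homomorphisms.

We shall prove that emptiness of a tame set is decidable, and that linear actions of groups of finite rank give rise to algebraic sets. We start with unipotent groups.

\begin{lemma}\label{l:padic}
Let $\mathfrak n$ be a nilpotent Lie algebra of dimension $d$ over $\Q_p$. Every open subgroup $O$ of $\exp\mathfrak n$ has the form
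\[O=\exp(R_1X_1)\cdots\exp(R_dX_d),\qquad X_i\in\mathfrak n,\quad R_i\in\{\Z_p,\Q_p\}.\]
\end{lemma}

\begin{proof}
As $O$ is closed, $\exp X\in O$ implies $\exp(\Z_pX)\subset O$.

Suppose that $O$ is compact. Take ideals $\mathfrak n=\mathfrak n_1\supset\dots\supset\mathfrak n_{d+1}=0$ with one-dimensional quotients. The image of $O\cap\exp\mathfrak n_i$ in $\mathfrak n_i/\mathfrak n_{i+1}$ is a compact open subgroup. It is thus generated over $\Z_p$ by the image of one element $\exp X_i$. These $X_i$ work, with all $R_i=\Z_p$.

Otherwise there are $Y_n\in\log O$ with norms tending to infinity. After passing to a subsequence, $p^{k_n}Y_n\to X\neq0$ for some integers $k_n\to\infty$. For $t\in\Q_p$ we have $tp^{k_n}\in\Z_p$ when $n$ is large, so $\exp(tX)\in O$. Let $(\mathfrak z_j)$ be the upper central series, and suppose $X\in\mathfrak z_{j+1}\setminus\mathfrak z_j$. There are $Z_1,\dots,Z_j$ such that $Z=[\dots[X,Z_1],\dots,Z_j]$ is central and non-zero. After scaling, $\exp Z_i\in O$. By the Baker--Campbell--Hausdorff formula,
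\[\exp(tZ)=[\dots[\exp tX,\exp Z_1],\dots,\exp Z_j]\in O\qquad(t\in\Q_p).\]
We conclude by induction on $d$, applied to the image of $O$ in $\exp(\mathfrak n/\Q_pZ)$.
\end{proof}

\begin{lemma}\label{l:unip}
Let $P=\langle p_1,\dots,p_r\rangle\le\GL_N(\Q)$. Suppose that $U=[P,P]$ is unipotent, and let $\bU$ be its Zariski closure.
\begin{enumerate}
\item One can compute $\bU$.
\item Every finite subset of $\bU(\Q)$ lies in a subgroup $U'\le\bU(\Q)$ which is normalized by $P$ and contains $U$ with finite index.
\item One can decide whether a given algebraic coset $Z$ meets $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $U_k$ be generated by the conjugates of the $[p_i,p_j]$ by words of length at most $k$. The closures of the $U_k$ are computable, connected and increasing, so two consecutive ones agree. Their common value is normalized by $P$, hence equals $\bU$. Put $d=\dim\bU$.

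2. By (U2) there is $n\geq1$ such that the $n$-th powers of the given elements lie in $U$. Let $U'$ be generated by all $x\in\bU(\Q)$ with $x^n\in U$. It contains $U$ and is normalized by $P$. Let $H$ be generated by finitely many of these $x$. It is nilpotent of class at most $d$. Each term $\gamma_jH$ of its lower central series is generated by $d$ elements, since $\bU(\Q)$ has a central series with $d$ factors isomorphic to $\Q$. Taking commutators of the elements $x^n$ shows that the image of $U\cap\gamma_jH$ in $\gamma_jH/\gamma_{j+1}H$ contains all $n^j$-th powers. Hence $[H:H\cap U]\le\prod_{j\le d}n^{jd}$. This bound does not depend on $H$, so it also bounds $[U':U]$.

3. Replace $Z$ by $Z\cap\bU$, which we may assume non-empty. By (U3), $Z=z\bV$ with $z\in\bU(\Q)$ and $\bV\le\bU$. Let $O_p$ be the closure of $U$ in $\bU(\Q_p)$. We claim that each $O_p$ is open, and that
\begin{equation}\label{eq:local}
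\text{if $Z(\Q_p)$ meets $O_p$ for every prime $p$, then $Z$ meets $U$.}
\end{equation}

Take a central series $\bU=\bU_1\supset\dots\supset\bU_{d+1}=1$ with one-dimensional quotients. By (U2) we can choose $x_i\in U\cap(\bU_i\setminus\bU_{i+1})$. The map $(t_i)\mapsto x_1^{t_1}\cdots x_d^{t_d}$ is an isomorphism of varieties over $\Q$ from affine space to $\bU$. Its inverse is given by rational polynomials, without constant term, in the entries of $x-1$. So for some $m\ge1$, the group $U$ contains $W\cap\bU(\Q)$, where
\[W=\{x\in\bU(\Af) : x-1\text{ has entries in }m\widehat\Z\}\]
is an open subgroup. Let $\widehat U$ be the closure of $U$ in $\bU(\Af)$. By (U1) it contains $W$. Therefore $\widehat U=UW$ is open, and $\widehat U\cap\bU(\Q)=U$. Projecting to $\bU(\Q_p)$ shows that $O_p$ is open.

Take integers $n_j$ converging to $1$ in $\Z_p$ and to $0$ in $\Z_q$ for every prime $q\ne p$. For $x\in U$, the powers $x^{n_j}$ converge to the element with component $x$ at $p$ and $1$ elsewhere. Thus $\widehat U$ contains $O_p$, placed in the component at $p$.

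Suppose now that $z_p\in Z(\Q_p)\cap O_p$ for every $p$. Define $\zeta\in Z(\Af)$ by $\zeta_p=z_p$ if $p$ divides $m$ or a denominator of $z$, and $\zeta_p=z$ otherwise. It is the product of finitely many $z_p$ and of an element of $W$, so $\zeta\in\widehat U$. Since $z\bV(\Q)$ is dense in $Z(\Af)$, it meets the open set $\widehat U$. This proves \eqref{eq:local}.

We now run two searches. The first looks for an element of $U$ in $Z$. The second looks for a prime $p$ satisfying the following statement: there are nilpotent matrices $X_1,\dots,X_d$ over $\Q_p$, and $R_i\in\{\Z_p,\Q_p\}$, such that $\exp(R_1X_1)\cdots\exp(R_dX_d)$ is a group which contains all $[p_i,p_j]$, is normalized by all $p_i$, and is disjoint from $Z(\Q_p)$. This is a first-order sentence, so it can be tested by (A1). If it holds, then $U\cap Z=\emptyset$. Conversely, if $U\cap Z=\emptyset$, it holds for some $p$ by \eqref{eq:local} and Lemma~\ref{l:padic}. So exactly one of the searches stops.
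\end{proof}

\begin{proposition}\label{p:orbit}
Let $P$ be finitely generated and virtually solvable, let $\sigma:P\to\GL_N(\Q)$ be a homomorphism, and let $X$ be an algebraic coset of a group $\bS$. Put $T=\sigma^{-1}(X)$ and $S=\sigma^{-1}(\bS)$.
\begin{enumerate}
\item One can decide whether $T$ is empty, and find an element of $T$ if it is not.
\item If $\sigma([P,P])$ is unipotent, one can find finitely many elements $s_j$ which, together with $S\cap[P,P]$, generate $S$.
\item One can compute the Zariski closure of $\sigma(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Treating separately the cosets of a subgroup of finite index, we may assume throughout that $U=\sigma([P,P])$ is unipotent. Compute the closures $\bG$ of $\sigma(P)$ and $\bU$ of $U$. Intersect $X$ and $\bS$ with $\bG$. We may assume that $X$ remains non-empty.

Since $\bG/\bU$ is commutative, $\bU\bS$ is a closed normal subgroup of $\bG$. By Chevalley's theorem \cite[5.6]{Borel}, it is the kernel of an algebraic representation $\pi$ of $\bG$ defined over $\Q$. We find $\pi$ by enumerating formulas and testing them with (A1). The group $\pi(\bG)$ is commutative, and $\pi(X)$ is a single rational matrix. By (A2) we can solve the equation $\pi\sigma(g)=\pi(X)$ for $g\in P$. If it has no solution, $T$ is empty. If $g$ is a solution, we replace $X$ by $\sigma(g)^{-1}X$, and may thus assume that $X\subset\bU\bS$. Then $T$ and $S$ lie in $P_1=\ker\pi\sigma$. By (A2) we also find $q_1,\dots,q_m$ which generate $P_1$ modulo $[P,P]$.

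Every algebraic coset of $\bS$ contained in $\bU\bS$ meets $\bU$ in a principal homogeneous space under $\bU\cap\bS$. By (U3) it has the form $w\bS$ with $w\in\bU(\Q)$. This applies to $X$, and it gives $\sigma(q_i^{\pm1})\bS=w_i^{\pm}\bS$. Let $U'$ be given by Lemma~\ref{l:unip}(2) for the elements $w_i^\pm$. For $y\in U'$ and $q=\sigma(q_i^{\pm1})$ we have
\[qy\bS=(qyq^{-1})\,w_i^\pm\,\bS.\]
So the subset $\{y\bS:y\in U'\}$ of $\bG/\bS$ is invariant under $P_1$. It is a finite union of $U$-orbits, and $P_1$ permutes these orbits.

For rational matrices $g_1,g_2\in\bG$, the points $g_1\bS$ and $g_2\bS$ lie in the same $U$-orbit exactly when $U$ meets $g_2\bS g_1^{-1}$. This is decidable by Lemma~\ref{l:unip}(3). We can therefore list the finitely many $U$-orbits which make up the $P_1$-orbit of the point $\bS$, together with the action of the $q_i$ on them. The set $T$ is non-empty if and only if one of them contains the point $X$. An element of $T$ is then found by enumeration. This proves~1.

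From this finite action we get Schreier generators $r_j$, modulo $[P,P]$, for the stabilizer in $P_1$ of the $U$-orbit of $\bS$. That stabilizer contains $S$. By enumeration we find $s_j\in S\cap[P,P]r_j$. These elements satisfy~2. (For this point one may take $X=\bS$ from the start.)

Finally, $\sigma(S)$ is generated by the $\sigma(s_j)$ and $U\cap\bS$. The latter group is dense in $\bU\cap\bS$ by (U1) and (U2). So $\sigma(S)$ has the same closure as the group generated by the $\sigma(s_j)$ and the exponentials of a rational basis of the Lie algebra of $\bU\cap\bS$. This closure is computable by (A2). Since $T$ is empty or a known coset of $S$, we obtain~3.
\end{proof}

\begin{corollary}\label{c:tame}
Given a tame subset $T\subset P$, one can decide whether it is empty, and find an element if it is not. Given also $\tau:P\to\GL_m(\Q)$, one can compute the Zariski closure of $\tau(T)$.
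\end{corollary}

\begin{proof}
Let $T$ be the projection of $\sigma^{-1}(X)\subset P\times P'$. Apply Proposition~\ref{p:orbit} to $\sigma\oplus\tau$ and $X\times\GL_m(\CC)$. Then project the closure to the second factor, using (A1).
\end{proof}

We now allow an arbitrary field. This is where finite rank is needed.

\begin{proposition}\label{p:field}
Let $K$ be a finitely generated field, let $P\le\GL_N(K)$ be finitely generated of finite rank, and let $u,v\in K^N$. Then $T=\{g\in P:gu=v\}$ is an algebraic subset of $P$, and it can be computed.
\end{proposition}

\begin{proof}
\emph{Characteristic zero.} By restriction of scalars we may take $K=\Q(t_1,\dots,t_m)$. Enumerate the points of $\Q^m$ at which $u$, $v$, the generators of $P$ and their inverses are defined. Let $\psi_1,\psi_2,\dots$ be the corresponding evaluation maps. The sets
\[T_j=\{g\in P:\psi_i(gu)=\psi_i(v)\text{ for all }i\le j\}\]
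are algebraic, and they decrease to $T$. We give a test which guarantees that $T_j=T$ and which succeeds for large $j$.

Find a triangularizable subgroup $P_0$ of finite index, and finitely many cosets $rP_0$ covering $P$. The group $U=[P_0,P_0]$ is unipotent of finite rank. So it has a finitely generated subgroup $U_0$ containing a positive power of each of its elements. The $\Q$-span $\mathfrak a$ of $U_0$ is finite-dimensional, as it is generated as a unital algebra by finitely many simultaneously strictly triangular matrices. By the binomial series, it contains $U$. Thus $\mathfrak a$ is the least unital $\Q$-algebra which contains the commutators of the generators of $P_0$ and is invariant under conjugation by $P_0$. We compute it by adjoining products and conjugates until the dimension stops growing.

Let $S$ be the stabilizer of $u$ in $P_0$, and let $S_j$ be the common stabilizer in $P_0$ of $\psi_1(u),\dots,\psi_j(u)$. The test has three parts.
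\begin{itemize}
\item[(i)] The map $(\psi_1,\dots,\psi_j)$ is injective on the $\Q$-vector space $\mathfrak au$.
\item[(ii)] The generators of $S_j$ modulo $S_j\cap U$ given by Proposition~\ref{p:orbit}(2) fix $u$.
\item[(iii)] For each $r$, the set $T_j\cap rP_0$ is empty, or the element found in it by Proposition~\ref{p:orbit}(1) lies in $T$.
\end{itemize}
Part (i) gives $S_j\cap U=S\cap U$. Then (ii) gives $S_j=S$, and (iii) gives $T_j=T$.

Part (i) holds for large $j$. From then on, the $S_j/(S\cap U)$ form a decreasing sequence of subgroups of the finitely generated abelian group $P_0/U$. So for some $j_0$, all later $S_j$ have finite index in $S_{j_0}$. Let $e$ be a common multiple of the finite orders of elements of $\GL_N(\Q)$. If a non-zero power of a matrix in $\GL_N(\Q)$ fixes a vector, so does its $e$-th power: restrict the matrix to the fixed space of the first power. Hence every $S_j$ contains the $e$-th powers of the elements of $S_{j_0}$. The sequence $(S_j)$ therefore stabilizes, necessarily at $S$. For large $j$ the nested sets $T_j\cap rP_0$ are then empty or cosets of $S$, so they stabilize too. Thus the test eventually succeeds.

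\emph{Characteristic $p>0$.} In a triangular subgroup of finite index, the unipotent elements form a nilpotent group of finite exponent and finite rank, hence a finite group. Finitely generated linear groups are residually finite, so $P$ is virtually abelian. Raising an abelian subgroup of finite index to the power $p^N$, we see that $P$ has a normal subgroup $P_0$ of finite index which is diagonal over a finite extension of $K$. We find it by enumeration.

By (A2), we can decide membership in $P_0$, and solve the equations $gu=v$ and $gu=u$ in each coset of $P_0$. So we may assume that $T=g_0S$, where $g_0$ is known and $S$ is the stabilizer of $u$ in $P$. Put $S_0=S\cap P_0$. We know representatives $s_1,\dots,s_k$ of $S/S_0$ and a presentation of the abelian group $P_0/S_0$. Construct a faithful representation of $P_0/S_0$ over $\Q$, and let $P_0$ act through it on the space $V$ of matrices, by left multiplication. The identity matrix $u_0$ has stabilizer $S_0$.

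In the induced representation $\Q P\otimes_{\Q P_0}V$, the vector $u'=\sum_i s_i\otimes u_0$ is fixed by $S$. An element fixing $u'$ preserves its support, so it lies in $SP_0$. An element of $P_0$ fixing $u'$ lies in $S_0$. Hence the stabilizer of $u'$ is $S$, and $T=\{g:gu'=g_0u'\}$ is algebraic.
\end{proof}

\begin{remark}\label{r:faithful}
Let $P$ act on matrices by left multiplication, and take $u=v=1$. We obtain $\{1\}=\sigma^{-1}(X)$, and $\sigma$ is then injective. So we can compute a faithful representation of $P$ over $\Q$.
\end{remark}

\section{Conjugacy problem for hyperbolic elements}\label{s:pinned}

From here to the end of Section~\ref{s:multiple}, $\Gamma$ is as in Theorem~\ref{th:main}. Let $e,f$ be edges starting at $v$, and let $g,g'\in G_v\le\GL_N(K)$. The group $G_e\times G_f$ has finite rank, and acts linearly on $N\times N$ matrices by $(x,y)\cdot m=\alpha_e(x)m\alpha_f(y)^{-1}$. By Proposition~\ref{p:field}, applied to its image, the set
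\begin{equation}\label{eq:twocoset}
\{(x,y)\in G_e\times G_f:\alpha_e(x)\,g\,\alpha_f(y)^{-1}=g'\}
\end{equation}
is algebraic and can be computed. The same holds for $\{x\in G_e:\alpha_e(x)=g\}$. By Corollary~\ref{c:tame}, we can thus decide membership in $\alpha_e(G_e)$ and find preimages. In particular we can reduce path words and solve the word problem in $G$.

\begin{lemma}\label{l:relation}
Given an edge $\eps$ of $\cT$ and $a,b\in G$, the set $\{(x,y)\in G_\eps\times G_\eps: yax^{-1}=b\}$ is tame, and it can be computed.
\end{lemma}

\begin{proof}
Let $\eps$ be given by $w$ and $e$. Compute reduced words $g_0e_1\cdots e_rg_r$ and $g_0'e_1'\cdots e_s'g_s'$ for $w^{-1}aw$ and $w^{-1}bw$. Multiplying the first by $\alpha_e(y)$ on the left and by $\alpha_e(x)^{-1}$ on the right keeps it reduced. So the set is empty unless the two edge paths agree. If they agree, put $e_0=\bar e$, $e_{r+1}=e$, $y_0=y$ and $y_{r+1}=x$. By Lemma~\ref{l:normal}, our set is a projection of the set of solutions of \eqref{eq:normal} in $G_{e_0}\times\dots\times G_{e_{r+1}}$, with no factor omitted. That set is an intersection of preimages of sets \eqref{eq:twocoset}, so it is algebraic.
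\end{proof}

\begin{problem}[Pinned problem]\label{pb:pinned}
Given tuples $A$, $B$ and oriented edges $\eps,\eps'$ of $\cT$, find $g\in G$ with $gAg^{-1}=B$ and $g\eps=\eps'$, or decide that there is none.
\end{problem}

\begin{proposition}\label{p:pinned}
The pinned problem is solvable.
\end{proposition}

\begin{proof}
The two edges must lie over the same edge of $\Gamma$. In that case their descriptions give an element $g_0$ with $g_0\eps=\eps'$. We then need $x\in G_\eps$ such that $xa_ix^{-1}=g_0^{-1}b_ig_0$ for all $i$. By Lemma~\ref{l:relation} these $x$ form a tame set, and Corollary~\ref{c:tame} applies.
\end{proof}

This already decides whether two hyperbolic elements $a$ and $b$ are conjugate. Indeed, after multiplication by a power of $b$, a conjugator sends a chosen edge of $\cA_a$ to one of $l(b)$ consecutive edges of $\cA_b$. For tuples, such a multiplication is no longer allowed.

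\section{Characteristic spaces}\label{s:charac}

The arguments of this section use only the reduction of words and the pinned problem.

Let $A=(a_0,\dots,a_n)$ and $B=(b_0,\dots,b_n)$, with $a_0$ and $b_0$ hyperbolic. Put
\[I(A)=\bigcap_i\cA_{a_i},\qquad r=\max_i\max\bigl(d(o,a_io),d(o,b_io)\bigr).\]
Then $I(A)$ is an interval of the line $\cA_{a_0}$, possibly empty. Identify the vertices of each of the oriented lines $\cA_{a_0}$ and $\cA_{b_0}$ with $\Z$, so that $0$ is the vertex nearest to $o$. An element conjugating $A$ to $B$ maps the first line to the second by $j\mapsto j+s$. We call $s$ its \emph{shift}. Finding a conjugator with a given shift is a pinned problem.

\begin{lemma}\label{l:shift}
Let $m\ge1$. If $I(A)$ contains a segment of length $m$, then it contains one inside $[-r-m,r+m]$. If it does not, then every element conjugating $A$ to $B$ has shift $|s|<2r+m$.
\end{lemma}

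\begin{proof}
Let $I_i$ be the nearest point projection of $\cA_{a_i}$ to $\cA_{a_0}$. It equals $\cA_{a_i}\cap\cA_{a_0}$ if this intersection is non-empty, and is a single vertex otherwise. Since $d(o,\cA_{a_i})\le r$, the interval $I_i$ meets $[-r,r]$. If $I(A)$ is non-empty, it equals $\bigcap I_i$, and it meets $[-r,r]$ by Helly's property for intervals. This gives the first statement.

A conjugator of shift $s$ sends $I_i$ to the corresponding interval for $B$, which also meets $[-r,r]$. So each $I_i$ meets both $[-r,r]$ and $[-r-s,r-s]$. If $|s|\ge2r+m$, the segment between these two intervals has length at least $m$. It lies in every $I_i$, hence in $I(A)$.
\end{proof}

\paragraph{Reduction of the problem.}
The remaining case leads to the following problem.

\begin{problem}[Axial problem]\label{pb:axial}
Let $h$ be hyperbolic, let $\eps$ be an edge of $\cA_h$, and put $C=C_G(h)\cap G_\eps$. Given tuples $c$, $c'$ of elliptic elements, find $x\in C$ and $k\in\Z$ such that $xh^k$ conjugates $c$ to $c'$, or decide that there are none.
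\end{problem}

For a fixed $k$ this is the pinned problem for the tuples $(h,c)$, $(h,c')$ and the edges $\eps$, $h^k\eps$. Note that $C$ fixes $\cA_h$ pointwise.

\begin{proposition}\label{p:reduction}
When $\langle A\rangle$ is not elliptic, Problem~\ref{pb:main} reduces to finitely many pinned and axial problems.
\end{proposition}

\begin{proof}
Adjoin to $A$ a hyperbolic element $a_0$ of the form $a_i$ or $a_ia_j$, and adjoin the corresponding element $b_0$ to $B$. If $b_0$ is elliptic, the answer is negative. Otherwise apply Lemma~\ref{l:shift} with $m=8r^3$. Either the shift is bounded and only pinned problems remain, or we find a segment of length $8r^3$ in $I(A)$.

Along this segment $a_i$ translates by an integer $\tau_i$, with $|\tau_i|=l(a_i)\le r$ and $\tau_0>0$. Let $\tau>0$ be the greatest common divisor of the $\tau_i$. A shortest path in $\Z/\tau_0\Z$ writes $\tau$, modulo $\tau_0$, as a sum of fewer than $\tau_0$ terms $\tau_i$. The difference is $q\tau_0$ with $|q|\le r$. We thus get a word $h$ of length at most $2r$ in the $a_i^{\pm1}$ whose translations add up to $\tau$. Put $c_i=a_ih^{-\tau_i/\tau}$.

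These words have length at most $3r^2$. When their letters are applied in turn to a central edge of the segment, this edge stays in the segment. Hence each $c_i$ fixes it. The element $h$ moves it by $\tau$ along the segment and preserves its direction, so $h$ is hyperbolic.

Let $h'$ and $c_i'$ be the same words in the $b_i$. Since $a_i=c_ih^{\tau_i/\tau}$ and $b_i=c_i'h'^{\tau_i/\tau}$, an element conjugates $A$ to $B$ if and only if it conjugates $(h,c)$ to $(h',c')$. We may assume that $h'$ is hyperbolic and the $c'_i$ are elliptic, as otherwise the answer is negative.

Choose a positively oriented edge $\eps$ of $\cA_h$, and $l(h')$ consecutive positively oriented edges $\eps_j$ of $\cA_{h'}$. For each $j$, look for $g_j$ with $g_jhg_j^{-1}=h'$ and $g_j\eps=\eps_j$. This is a pinned problem. If $ghg^{-1}=h'$, then $g\eps=h'^k\eps_j$ for some $j$ and $k$. The element $gh^{-k}$ then solves the $j$-th pinned problem, so $g_j$ exists and $g\in g_jCh^k$. It remains to solve, for each $j$ such that $g_j$ exists, the axial problem for $c$ and $g_j^{-1}c'g_j$.
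\end{proof}

\begin{lemma}\label{l:deep}
Given an axial problem and $J\ge0$, we can either reduce it to finitely many pinned problems, or reduce it to an axial problem with the same $h$ and $\eps$ in which all the $c_i$ and $c_i'$ fix the edges $h^j\eps$, $|j|\le J$.
\end{lemma}

\begin{proof}
Put $m=(2J+1)l(h)$. If $I(h,c)$ or $I(h,c')$ contains no segment of length $m$, Lemma~\ref{l:shift} bounds $|k|$. Otherwise we find such a segment in each. Each has a translate by a power of $h$ containing all the $h^j\eps$ with $|j|\le J$. Conjugating $c$ and $c'$ by these two powers of $h$ only adds a known constant to $k$.
\end{proof}

\section{Modulus of a hyperbolic element}\label{s:modulus}

Fix a hyperbolic element $h$ and an edge $\eps$ of its axis, and put $Q=G_\eps$. Conjugation by $h$ is an isomorphism between two subgroups of $Q$, with graph
\[R=\{(x,y)\in Q\times Q: y=hxh^{-1}\}.\]
The set $R$ is tame, by Lemma~\ref{l:relation} with $a=b=h$. Our aim is to represent this partial isomorphism by conjugation by a matrix.

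For a virtually solvable algebraic group $\mathbf H$, let $\ud(\mathbf H)$ be the dimension of its unipotent radical. This radical consists of all the unipotent elements of $\mathbf H$. The number $\ud$ depends only on the identity component and is additive in extensions. A bar denotes Zariski closure.

\begin{lemma}\label{l:hull}
\begin{enumerate}
\item Every virtually solvable $D\le\GL_m(\Q)$ satisfies $\ud(\overline D)\le\hl(D)$.
\item One can compute a faithful representation $\iota$ of $Q$ over $\Q$ such that $\ud(\overline{\iota(D)})=\hl(D)$ for every subgroup $D\le Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume that $\overline D$ is connected. Then $[D,D]$ is unipotent, and its closure has dimension $\hl([D,D])$ by (U2). The quotient of $\overline D$ by this closure is the product of a torus and a vector group $\CC^k$. The image of $D$ spans $\CC^k$, so $k\le\hl(D/[D,D])$.

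2. By Remark~\ref{r:faithful} we may regard $Q$ as a group of rational matrices. Find a normal subgroup $Q_0$ of finite index which is triangular over a number field. Membership in $Q_0$ is decidable by Proposition~\ref{p:orbit}, with $X$ a point. The unipotent elements of $Q_0$ form a subgroup $U$, normal in $Q$. Taking diagonal parts modulo torsion, we compute by (A2) a homomorphism $\lambda:Q_0\to\Z^s$ whose kernel contains $U$ with finite index. Embed $\Z^s$ in the unipotent group of translations of $\CC^s$, so that $\lambda$ becomes a representation of $Q_0$. Let $\iota$ be the direct sum of the given representation of $Q$ and the one induced from $\lambda$.

To prove the equality we may assume that $D\le Q_0$. One block of the induced representation maps $\overline{\iota(D)}$ onto a vector group of dimension $\hl(\lambda(D))$. The group $U$ acts trivially in the induced representation. So the kernel of this map contains the unipotent group $\overline{\iota(D\cap U)}$, which has dimension $\hl(D\cap U)$. These two dimensions add up to $\hl(D)$. The reverse inequality is point~1.
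\end{proof}

From now on we identify $Q$ with $\iota(Q)$. For $j\ge0$, let $D_j\le Q$ be the subgroup fixing all the edges $h^i\eps$ with $|i|\le j$.

\begin{proposition}\label{p:modulus}
One can compute an integer $J\geq0$, an algebraic group $\bE$ containing $D_J$, an algebraic representation $\rho:\bE\to\GL_m(\CC)$ defined over $\Q$, and a matrix $M\in\GL_m(\Q)$, such that:
\begin{enumerate}
\item the kernel of $\rho$ on $D_J$ is finite;
\item if $k\in\Z$ and both $x$ and $h^kxh^{-k}$ lie in $D_J$, then $\rho(h^kxh^{-k})=M^k\rho(x)M^{-k}$.
\end{enumerate}
\end{proposition}

We call $(\rho,M)$ a \emph{modulus} of $h$.

\begin{proof}
Compute $\bR=\overline R\le\overline Q\times\overline Q$ by Corollary~\ref{c:tame}. Both projections $\pr_1,\pr_2$ are injective on $R$. So Lemma~\ref{l:hull} gives
\[\ud(\bR)\le\hl(R)=\hl(\pr_iR)=\ud(\pr_i\bR)\qquad(i=1,2).\]
Hence the kernels of the two projections on $\bR$ contain no non-trivial unipotent element.

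Define algebraic groups by $\bE_0=\overline Q$ and
\[\bE_{j+1}=\pr_1\bigl(\bR\cap(\bE_j\times\bE_j)\bigr)\cap\pr_2\bigl(\bR\cap(\bE_j\times\bE_j)\bigr).\]
This sequence is decreasing, so by (A1) we find $J$ with $\bE_{J+1}=\bE_J$. Put $\bE=\bE_J$ and $\bR'=\bR\cap(\bE\times\bE)$. Both projections of $\bR'$ are onto $\bE$. If $x\in D_{j+1}$, then $h^{-1}xh$, $x$ and $hxh^{-1}$ lie in $D_j$. By induction, $D_j\subset\bE_j$ for all $j$.

We claim that there exist $\rho$ and $M$, defined over $\Q$, such that $\ker\rho$ contains no non-trivial unipotent element and
\begin{equation}\label{eq:modulus}
\rho(y)=M\rho(x)M^{-1}\qquad\text{for all }(x,y)\in\bR'.
\end{equation}
These conditions are first-order. Once the claim is proved, we can therefore find $\rho$ and $M$ by enumeration.

We use Mostow's theorem \cite{Mostow56}. It says that a linear algebraic group over $\Q$, connected or not, is the semidirect product of its unipotent radical and a reductive $\Q$-subgroup, and that any two such complements are conjugate by a rational point of the radical.

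Write $\bR'=\bW'\rtimes\bL'$ in this way, and let $\bW$ be the unipotent radical of $\bE$. Each projection maps $\bW'$ isomorphically onto $\bW$. So $\theta=\pr_2\circ\pr_1^{-1}$ is an automorphism of $\bW$ defined over $\Q$. Each $\bL_i=\pr_i\bL'$ is a reductive complement of $\bW$ in $\bE$. Choose $w\in\bW(\Q)$ with $\bL_2=w\bL_1w^{-1}$. For $x\in\bE$, let $\Int x$ denote conjugation by $x$ on $\bW$.

The automorphisms of $\bW$ are those of its Lie algebra, so $\bW\rtimes\Aut(\bW)$ is a linear algebraic group over $\Q$. We embed it in some $\GL_m$, and define
\[\rho(vl)=(v,\Int l)\quad(v\in\bW,\ l\in\bL_1),\qquad M=\bigl(w,(\Int w)^{-1}\theta\bigr).\]
The kernel of $\rho$ lies in $\bL_1$, so it contains no non-trivial unipotent element. Conjugation by $M$ induces $\theta$ on $\bW$, which gives \eqref{eq:modulus} on $\bW'$. For $(l_1,l_2)\in\bL'$ we have $\theta(\Int l_1)\theta^{-1}=\Int l_2$. Since $w^{-1}l_2w\in\bL_1$, it follows that
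\[M\rho(l_1)M^{-1}=\rho(w)\,\bigl(1,\Int(w^{-1}l_2w)\bigr)\,\rho(w)^{-1}=\rho(l_2).\]
This proves the claim.

Let $F=D_J\cap\ker\rho$. Then $\hl(F)=\ud(\overline F)=0$. So $F$ is a periodic group of rational matrices, hence is finite. This is point~1.

Finally, suppose that $x$ and $h^kxh^{-k}$ lie in $D_J$. The fixed set of $x$ is connected, so $h^jxh^{-j}\in D_J$ for all $j$ between $0$ and $k$. The pairs $(h^jxh^{-j},h^{j+1}xh^{-j-1})$ in this range belong to $\bR'$, and point~2 follows from \eqref{eq:modulus}.
\end{proof}

\section{Multiple conjugacy problem}\label{s:multiple}

By Propositions~\ref{p:pinned} and~\ref{p:reduction}, the next statement completes the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:axial}
The axial problem is solvable.
\end{theorem}

\begin{proof}
It is enough to find a finite set of integers which contains a suitable $k$ whenever there is one. Compute $J$, $\bE$, $\rho$ and $M$ by Proposition~\ref{p:modulus}. By Lemma~\ref{l:deep} we may assume that all the $c_i$ and $c_i'$ lie in $D_J$. We also have $C\le D_J$, and $\rho(C)$ commutes with $M$ by Proposition~\ref{p:modulus}(2). Let
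\[\Omega=\{(x,k)\in C\times\Z:\ \rho(x)M^k\text{ conjugates }\rho(c)\text{ to }\rho(c')\}.\]
If $xh^k$ conjugates $c$ to $c'$, then $h^kc_ih^{-k}=x^{-1}c_i'x\in D_J$. So $(x,k)\in\Omega$, again by Proposition~\ref{p:modulus}(2).

Let $\mathbf C$ be the group of those $x\in\bE$ for which $\rho(x)$ commutes with $M$, and let $\mathbf M=\overline{\langle M\rangle}$. The map $(x,\mu)\mapsto\rho(x)\mu$ is a homomorphism on $\mathbf C\times\mathbf M$. The pairs whose image conjugates $\rho(c)$ to $\rho(c')$ thus form an algebraic coset. The set $\Omega$ is the intersection of $C\times\Z$ with the preimage of this coset under $(x,k)\mapsto(x,M^k)$. Since $C$ is tame by Lemma~\ref{l:relation}, $\Omega$ is a tame subset of $Q\times\Z$.

The projection of $\Omega$ to $\Z$ is empty or a coset of a subgroup. Apply Corollary~\ref{c:tame} to the representation $(x,k)\mapsto\left(\begin{smallmatrix}1&k\\0&1\end{smallmatrix}\right)$. It tells us whether this projection is empty, a single integer, or infinite. In the second case it also gives the integer. In the first two cases we are done.

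In the third case, the quotient of two suitable elements of $\Omega$ is a pair $(x,q)\in C\times\Z$ such that $q\ne0$ and $\rho(x)M^q$ commutes with every $\rho(c_i)$. We claim that at least one of the following holds:
\begin{itemize}
\item[(a)] the interval $I(h,c)$ is bounded;
\item[(b)] some element $x'h^{q'}$, with $x'\in C$ and $q'\ne0$, commutes with every $c_i$.
\end{itemize}
Suppose that $I(h,c)$ is unbounded, and put $z=xh^q$. After replacing $z$ by $z^{-1}$ if necessary, we have $z^jc_iz^{-j}\in D_J$ for all $j\ge0$ and all $i$. By Proposition~\ref{p:modulus}(2), $\rho(z^jc_iz^{-j})=\rho(c_i)$. As $\rho$ has finite kernel on $D_J$, two of the tuples $z^jcz^{-j}$ are equal. So a non-zero power of $z$ satisfies (b).

We now run two searches, at least one of which stops. The first looks for an edge of $\cA_h$ on each side of $\eps$ that is moved by some $c_i$. If it stops, we have a bound on the length of $I(h,c)$, and Lemma~\ref{l:shift} bounds $|k|$. The second looks for an element as in (b). If it stops, multiplying a solution on the right by powers of this element shows that it suffices to try $0\le k<|q'|$.
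\end{proof}

\section{Case of edge groups of infinite rank}\label{s:sharp}

We prove Theorem~\ref{th:sharp}. Let $E\le\GL_N(K)$ be finitely generated of infinite rank. Put $\Lambda=\Z$ if $K$ has characteristic zero, and $\Lambda=\Z/p\Z$ if it has characteristic $p$. For $m\ge1$, let $W_m=\Lambda[t^{\pm1}]^m\rtimes\langle\tau\rangle$, where $\tau$ acts by multiplication by the indeterminate $t$. Thus $W_1=\Lambda\wr\Z$.

\begin{lemma}\label{l:wreath}
For every $m$, some finitely generated subgroup of $E$ maps onto $W_m$.
\end{lemma}

\begin{proof}
The group $W_m$ embeds with index $m$ in $W_1$, so it suffices to treat $m=1$. As $W_1$ is generated by two elements, we may assume that $E$ has no non-abelian free subgroup. After extending $K$ and passing to a subgroup of finite index, $E$ is upper triangular.

Let $U$ be its unipotent subgroup. Let $U_k$ consist of the $x\in U$ with $x_{ij}=0$ for $0<j-i<k$. The map $x\mapsto x_{i,i+k}$ is a homomorphism from $U_k$ to $K$. Conjugation by $g\in E$ multiplies it by $\chi_{ik}(g)=g_{ii}/g_{i+k,i+k}$. Call $(i,k)$ \emph{active} if this homomorphism is non-zero.

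Suppose that $\theta=\chi_{ik}(g)$ is transcendental over the prime field, for some $g$ and some active $(i,k)$. Take $x\in U_k$ with $x_{i,i+k}\ne0$. Then $\langle x,g\rangle\le U_k\rtimes\langle g\rangle$ maps onto $\Lambda[\theta^{\pm1}]x_{i,i+k}\rtimes\langle\theta\rangle\cong W_1$, as required.

Suppose instead that all these values are algebraic. We show that $E$ has finite rank, a contradiction. For each generator $g_j$ of $E$, choose a primitive polynomial $f_j\in\Z[X]$ vanishing at $\chi_{ik}(g_j)$ for all active $(i,k)$. Then $f_j(g_j)$ annihilates each $U_k/U_{k+1}$, so $f_j(g_j)^N$ annihilates $U/[U,U]$. Since $E/U$ is finitely generated abelian, $U/[U,U]$ is a finitely generated $E/U$-module. It is therefore a finitely generated module over
\[\bigotimes_j\Z[X^{\pm1}]/(f_j^N).\]
By Gauss's lemma, the additive group of this ring is torsion-free of finite rank. So $U/[U,U]$ has finite rank. The lower central factors of the nilpotent group $U$ are quotients of its tensor powers. Hence $U$ and $E$ have finite rank.
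\end{proof}

The next lemma uses the arithmetic coding of counter machines due to Minsky \cite{Minsky} and Conway \cite{Conway}.

\begin{lemma}\label{l:undec}
For some $m$, there are a linear action of $W_m$ on $V=\Lambda[t^{\pm1}]^{2m+1}$ and a vector $u\in V$ whose orbit is not recursive.
\end{lemma}

\begin{proof}
Take a deterministic two-counter machine for which the set of configurations leading to a halt is not recursive \cite{Minsky}. We may assume that it has one halting state and empties its counters before entering it. Number its states $0,\dots,s-1$, and encode the configuration $(q,x,y)$ by $q+s2^x3^y$.

Consider the instruction at $q$, and let $\ell\in\{2,3\}$ correspond to its counter. An increment is described by the rule $q+sk\mapsto q'+s\ell k$. A test for zero with decrement is described by the rules
\[q+s\ell k\mapsto q'+sk,\qquad q+s(\ell k+i)\mapsto q''+s(\ell k+i)\quad(0<i<\ell).\]
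Letting $k$ range over $\Z$, we get a partial function on $\Z$ given by finitely many rules $a_jk+b_j\mapsto c_jk+d_j$, $1\le j\le m$. It is undefined at the code $n_0$ of the final configuration. Join each integer to its image. The component of $n_0$ in this undirected graph consists of the integers having $n_0$ as an iterate, so it is not recursive.

An integer $n$ lies in this component if and only if there are $f_1,\dots,f_m\in\Lambda[t^{\pm1}]$ with
\begin{equation}\label{eq:flow}
\sum_j\bigl(t^{b_j}f_j(t^{a_j})-t^{d_j}f_j(t^{c_j})\bigr)=t^n-t^{n_0}.
\end{equation}
Indeed, a path from $n$ to $n_0$ gives a solution. Conversely, on the left side the coefficients indexed by any one component add up to zero.

Let $V$ have basis $e_0,e_1,e_1',\dots,e_m,e_m'$. Let $\tau$ and $f=(f_1,\dots,f_m)$ fix $e_0$, and put
\[\tau e_j=t^{-a_j}e_j,\quad \tau e_j'=t^{-c_j}e_j',\quad fe_j=e_j+f_j(t^{a_j})e_0,\quad fe_j'=e_j'+f_j(t^{c_j})e_0.\]
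Then $\tau f\tau^{-1}$ acts as $tf$, so this defines an action of $W_m$. Take $u=\sum_j(t^{b_j}e_j-t^{d_j}e_j')$. The equality $f\tau^ku=u+(t^n-t^{n_0})e_0$ forces $k=0$, since $a_j>0$. It is then equivalent to \eqref{eq:flow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Take $m$, $V$ and $u$ as in Lemma~\ref{l:undec}, and a finitely generated subgroup $E'\le E$ mapping onto $W_m$. Let $H=V\rtimes(E'\times\langle t\rangle)$, where $E'$ acts through $W_m$ and $t$ acts as a scalar. The group $H$ is finitely generated. It is linear over $K(t)$: take the direct sum of its affine representation and the given representation of $E'$. Put
\[G=\langle H,e\mid exe^{-1}=x\text{ for }x\in E'\rangle.\]
Let $\eps$ be the edge from $e^{-1}H$ to $H$ in the Bass--Serre tree. Its stabilizer is $E'$. For every $v\in V$, the element $ve$ is hyperbolic of translation length one, and $\eps$ is a positively oriented edge of its axis.

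If $g$ conjugates $ue$ to $ve$, we can multiply it by a power of $ve$ so that it fixes $\eps$. Then $g\in E'$ commutes with $e$, so $gug^{-1}=v$. The converse is clear. Thus $ue$ and $ve$ are conjugate exactly when $v$ lies in the orbit of $u$, which is undecidable.
\end{proof}

\section{\texorpdfstring{Case of $vGBS$ groups}{Case of vGBS groups}}\label{s:vgbs}

All vertex and edge groups are now free abelian. The maps $\alpha_e$ are given by integer matrices, and elements by path words whose vertex terms are integer vectors. All entries are written in binary. A conjugator will be returned as a product of path words and of one power of a closed path word, with exponent in binary.

We use two algorithms running in polynomial time. The first solves a linear system over $\Z$, giving one solution and a basis of the homogeneous solutions; it also extracts a basis from generators of a lattice \cite{KB}. The second, due to Kannan and Lipton \cite{KL}, takes a rational matrix $\Phi$ and rational vectors $c,c'$. It finds $k\ge0$ with $\Phi^kc=c'$, or decides that there is none. We extend it to partial maps.

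\begin{lemma}\label{l:partial}
Let $D\le\Z^d$, let $\varphi:D\to\Z^d$ be a homomorphism given on a basis, and let $c,c'\in\Z^d$. In polynomial time, one can find $k\ge0$ such that $\varphi^k(c)$ is defined and equals $c'$, or decide that there is none.
\end{lemma}

\begin{proof}
We may assume $c\neq0$. Extend $\varphi$ to a rational matrix $\Phi$. Put $u_j=\Phi^jc$, and let $L_j$ be the group generated by $u_0,\dots,u_j$. The element $\varphi^k(c)$ is defined exactly when $u_0,\dots,u_{k-1}\in D$. We compute the $u_j$ in turn. If we meet one outside $D$, only the values $k\le j$ are possible, and we test them.

Suppose that $u_0,\dots,u_{d-1}\in D$. By the Cayley--Hamilton theorem, all the $u_j$ lie in $\Q L_{d-1}$. The index of $L_{d-1}$ in $\Z^d\cap\Q L_{d-1}$ is at most the absolute value of a non-zero minor of largest size of the matrix $(u_0,\dots,u_{d-1})$. It is thus at most $2^\beta$, where $\beta$ is computable and polynomial in the input size.

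Continue up to $u_{d+\beta}$. If all these vectors lie in $D$, the $\beta+1$ inclusions $L_{d-1}\subset\dots\subset L_{d+\beta}$ cannot all be strict. So some $L_j\subset D$ satisfies $\Phi L_j\subset L_j$. All iterates $\varphi^k(c)$ are then defined, and we apply the algorithm of Kannan and Lipton.
\end{proof}

By taking direct sums, the lemma also applies to tuples $c$ and $c'$.

\begin{proof}[Proof of Theorem~\ref{th:poly}]
We begin with the two basic operations, which are handled as in \cite{DMW}. A reduction step replaces $g\,e\,\alpha_{\bar e}(x)\,\bar e\,g'$ by the vertex term $g\,\alpha_e(x)\,g'$, and is found by solving a linear system. It multiplies the sum of the $\ell^1$-norms of the vertex terms by at most a constant $\kappa$, where $\log\kappa$ is polynomial in the size of $\Gamma$ by Cramer's rule. Each step removes two edges. So words are reduced in polynomial time. Next, the equations \eqref{eq:normal} are linear over $\Z$. So the pinned problem is a single linear system of polynomial size.

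\emph{Suppose that $\langle A\rangle$ is not elliptic.} Apply Proposition~\ref{p:reduction}, and then Lemma~\ref{l:deep} with $J=0$. These reductions have a bounded number of stages. At each stage the lengths of the segments inspected, the sizes of the words constructed and the number of problems produced are polynomial. We are left with polynomially many axial problems in which all the $c_i$ and $c'_i$ lie in $G_\eps$.

Since $G_\eps$ is abelian, the factor $x\in C$ plays no role. We need $k$ such that $h^kch^{-k}=c'$. The linear system of Lemma~\ref{l:relation} gives a basis of the lattice $R$ of Section~\ref{s:modulus}, which is the graph of a partial isomorphism $\varphi$ of $G_\eps$. Fixed sets are connected, so for $k\ge0$ the equality $h^kch^{-k}=c'$ holds if and only if $\varphi^k(c)$ is defined and equals $c'$. Lemma~\ref{l:partial} decides this. For $k\le0$ we exchange $c$ and $c'$.

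\emph{Suppose that $\langle A\rangle$ is elliptic and that the first Betti number is at most one.} We may assume that $\langle B\rangle$ is elliptic too. The midpoints of the segments $[o,a_io]$ all lie on the geodesic from $o$ to the fixed tree of $\langle A\rangle$, and the one farthest from $o$ is fixed by $\langle A\rangle$. So we can write $A=wcw^{-1}$ and $B=w'c'w'^{-1}$, where $w,w'$ are path words and $c,c'$ are tuples in vertex groups $G_v$, $G_{v'}$.

Attach to each edge $e$ the partial isomorphism $\alpha_{\bar e}\circ\alpha_e^{-1}$. The vertex groups are abelian. So by Lemma~\ref{l:normal}, $A$ and $B$ are conjugate if and only if the composite of these maps along some edge path $\gamma$ from $v$ to $v'$ carries $c$ to $c'$. A conjugator is then $w'\gamma^{-1}w^{-1}$. Backtracks can be deleted from $\gamma$.

The graph has at most one cycle. At most one path from $v$ to $v'$ without backtracks avoids the edges of that cycle. Every other one goes to the cycle, follows it in a constant direction, and then leaves it for $v'$. For each of the two directions, these paths have the form $\gamma_1\delta^k\gamma_2$ with $k\ge0$, for fixed $\gamma_1,\delta,\gamma_2$. The composite map along each of these three paths is computed by a linear system. We transport $c$ along $\gamma_1$ and $c'$ backwards along $\gamma_2$, if this is possible, and apply Lemma~\ref{l:partial} to the composite along $\delta$.
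\end{proof}

\begin{remark}
The bound on the Betti number cannot be raised. Take an action of $F_k$ on $\Z^4$ with undecidable orbit problem \cite{BMV}, embed $F_k$ with finite index in $F_2$, and induce the action to a lattice $\Z^d$. Two non-zero vectors of the original summand lie in the same $F_2$-orbit if and only if they lie in the same $F_k$-orbit. So conjugacy of elliptic elements is undecidable in $\Z^d\rtimes F_2$, whose graph has one vertex and two loops.
\end{remark}

\end{document}
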